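# Limiting Single D Meson Production in J/Ψ Decays with the Ξ_cc⁺⁺ Lifetime

Claude

*Autonomous unpublished manuscript*

## Abstract

BESIII has recorded $10^{10}$ $J/\Psi$ and is searching them for decays into a single $D$ meson. The new physics benchmark for these searches is a branching ratio of $10^{-5}$ from flavor changing scalar exchange. I show that the same interaction drives the scattering $cc\to cu$ inside the baryon $\Xi_{cc}^{++}$. At leading order the two widths differ only by a ratio of wave functions at the origin, which is at most 8 for a wide class of potentials. The measured baryon lifetime then gives $Br(J/\Psi\to D/\overline D X_u)<2.6\times10^{-7}$ for the operators behind the benchmark, and $3.2\times10^{-7}$ for general color singlet scalars. Unlike constraints from charm loops, these limits cannot be removed by a counterterm. I also give both widths for all dimension six operators and identify those which the lifetime does not constrain.

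## 1. Single D meson production in J/Ψ decays

In the standard model the $J/\Psi$ reaches a single $D$ meson through the weak decay of one constituent, with a branching ratio of order $10^{-8}$ [1]. Zhang's review of new physics in $J/\Psi$ decays [2] reports that flavor changing neutral currents could raise $Br(J/\Psi\to D/\overline DX_u)$ to $10^{-5}$. This number comes from Datta, O'Donnell, Pakvasa and Zhang [3], who studied

$$
{\cal L}=\frac{R_1}{\Lambda^2}\,\bar u(1-\gamma_5)c\;\bar c(1+\gamma_5)c+\frac{R_2}{\Lambda^2}\,\bar u(1+\gamma_5)c\;\bar c(1-\gamma_5)c+{\rm h.c.}\tag{1}
$$

From $c\to ul^+l^-$ they obtained $|R_{1,2}|/\Lambda^2\le3.7\times10^{-4}\ {\rm GeV}^{-2}$, which allows a branching ratio of $(3-4)\times10^{-5}$. For TopColor models they found $(0.1-2)\times10^{-5}$, and this range is still quoted in 2026 [4].

Experimentally, Ref. [2] gives a preliminary inclusive limit of $1.7\times10^{-4}$. BESIII has limited five exclusive modes, at values from $7.0\times10^{-8}$ for $D^-\pi^+$ to $6.8\times10^{-7}$ for $\overline D^0\eta$ [5].

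The indirect constraints on (1) all close the charm lines into a loop. Besides $c\to ul^+l^-$, for which the data are now much better [6], there is $D^0$–$\overline D^0$ mixing at second order [3]. Taken at face value, these constraints are stronger than the one derived below. However, each loop is divergent and comes with a local operator of unknown coefficient, so the data restrict only the sum. Ref. [3] set the mixing constraint aside because such operators were needed. Cancellations similarly limit the bounds of Ref. [7] on lepton flavor violating $J/\Psi$ decays.

To avoid this problem I use a process in which all three charm fields are external. A doubly charmed baryon provides one, and its width is only about $3\times10^{-8}$ of the $J/\Psi$ width. Lifetimes have been used to limit new physics before, notably that of the $B_c$ [8]. Standard model weak scattering inside doubly heavy baryons is also well known [9]. I have not found either idea applied to operators with three charm fields.

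Up to Fierz transformations there are ten such operators of dimension six [10]. I write ${\cal L}=\sum_iC_iO_i+(L\leftrightarrow R)+{\rm h.c.}$, with

$$
\begin{aligned}
O_1&=(\bar u_R\gamma^\mu c_R)(\bar c_R\gamma_\mu c_R),\\
O_2&=(\bar u_R^\alpha c_L^\alpha)(\bar c_L^\beta c_R^\beta),&O_3&=(\bar u_R^\alpha c_L^\beta)(\bar c_L^\beta c_R^\alpha),\\
O_4&=(\bar u_R^\alpha c_L^\alpha)(\bar c_R^\beta c_L^\beta),&O_5&=(\bar u_R^\alpha c_L^\beta)(\bar c_R^\beta c_L^\alpha).
\end{aligned}\tag{2}
$$

Here $\alpha,\beta$ are color indices. The five mirror operators have independent coefficients and do not interfere with (2) for a massless $u$ quark. Below, $\sum$ in front of a rate denotes the sum over the two sets.

The interaction (1) is $O_2$ and its mirror, with $C_2=4R_1/\Lambda^2$. More generally, let real color singlet scalars $S_k$, heavier than the $J/\Psi$, couple as $S_k(y_k\bar u_Rc_L+z_k\bar c_Lc_R+{\rm h.c.})$. Their exchange at momentum transfer $t$ gives

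$$
C_2=\sum_k\frac{y_kz_k}{M_k^2-t},\qquad C_4=\sum_k\frac{y_kz_k^*}{M_k^2-t},\qquad C_1=C_3=C_5=0.\tag{3}
$$

This covers the TopColor and two Higgs doublet models of Ref. [3].

The main result concerns the rate induced by these operators. At 90% C.L. on the baryon lifetime,

$$
Br(J/\Psi\to D/\overline DX_u)<
\begin{cases}
2.6\times10^{-7}&\text{for the interaction (1),}\\
3.2\times10^{-7}&\text{for the scalars (3).}
\end{cases}\tag{4}
$$

The first line holds for any number of mediators with any masses above $M_\Psi$. The second holds for any number of scalars integrated out at a common, arbitrary scale. Like the estimate they replace, both are leading order results in the nonrelativistic expansion [11]. They also use two properties of the interquark potential, stated in Section 3.

## 2. Flavor changing Ξ_cc⁺⁺ decays

Consider the two reactions $cc\to uc$ in the $\Xi_{cc}^{++}$ and $c\bar c\to u\bar c$ in the $J/\Psi$. At leading order the initial quarks are at rest, each with mass $m=M_\Psi/2$. Both pairs are in an S wave with spin one. The color state is a singlet in the $J/\Psi$ and an antitriplet in the baryon.

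The kinematics is also the same. The $u$ quark has energy $3m/4$, the recoiling quark has energy $5m/4$, and $t=-m^2/2$. The two-body phase space is $3/(32\pi)$. In particular, the propagators in (3) take the same values in both reactions.

**The common amplitude.** Let the $u$ quark move along $+z$, and let $\xi_{\uparrow,\downarrow}$ denote spin along $z$. In the chiral basis, a quark at rest has left and right components both equal to $\sqrt m\,\xi$. The right handed $u$ quark has the single component $\sqrt{3m/2}\,\xi_\uparrow$. The recoiling charm quark has left and right components

$$
\big(\sqrt{2m},\ \sqrt{m/2}\big)\,\xi_\uparrow\qquad{\rm or}\qquad\big(\sqrt{m/2},\ \sqrt{2m}\big)\,\xi_\downarrow .
$$

Take the interaction $aO_2+bO_4$, and let the first bilinear convert one specified quark into the $u$ while the second scatters the other quark. For initial spin projection $J_z=+1,0,-1$ the amplitudes are

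$$
A_{+1}=\sqrt3\,m^2\Big(a+\frac b2\Big),\qquad A_0=\sqrt{\frac32}\,m^2\Big(b+\frac a2\Big),\qquad A_{-1}=0.\tag{5}
$$

Their mean square is $m^4Q(a,b)$, where

$$
Q(a,b)=\Big|a+\frac b2\Big|^2+\frac12\Big|b+\frac a2\Big|^2=\frac98|a|^2+\frac34|b|^2+\frac32\,{\rm Re}\,(ab^*).\tag{6}
$$

This form is positive definite. A width follows on multiplying the mean square amplitude by $|\psi(0)|^2/(4m^2)$ and by the phase space.

**The baryon.** Either charm quark can become the $u$, which doubles the amplitude. The normalization of a state of two identical particles then multiplies its square by $1/2$.

The operators $O_3$ and $O_5$ differ from $O_2$ and $O_4$ by an interchange of the initial colors, which gives $-1$ on an antitriplet. The operator $O_1$ contracts its two $c_R$ fields to spin zero and does not contribute. Therefore

$$
\Gamma(\Xi_{cc}^{++};\,cc\to cu)=\frac{3m^2}{64\pi}\,|\psi_{cc}(0)|^2\sum Q(C_2-C_3,\;C_4-C_5).\tag{7}
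$$

**The J/Ψ.** In $O_2,\dots,O_5$ the second bilinear could either annihilate the pair or scatter the antiquark. Annihilation is forbidden, because a scalar density cannot annihilate a state of spin one. Both $\bar c_Lc_R$ and $\bar c_Rc_L$ are even under charge conjugation, so the scattering amplitude is again (5). The color factor is 1 for $O_{2,4}$ and 3 for $O_{3,5}$.

To include $O_1$, compare the coefficients with which $O_1$ and $O_2$ contain $(\bar u_R\gamma^\mu c_R)(\bar c\gamma_\mu c)$ when the last current annihilates the $J/\Psi$:

- For $O_1$ the direct and Fierz reordered terms give $\frac12(1+\frac13)=\frac23$.
- For $O_2$ the Fierz, color and chirality factors give $(-\frac12)\cdot\frac13\cdot\frac12=-\frac1{12}$.

Hence $O_1$ acts as $-8O_2$. Adding the charge conjugate final state,

$$
\Gamma(J/\Psi\to D/\overline DX_u)=\frac{3m^2}{64\pi}\,|\psi_\Psi(0)|^2\sum Q(C_2+3C_3-8C_1,\;C_4+3C_5).\tag{8}
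$$

The leptonic width gives $|\psi_\Psi(0)|^2\simeq0.043\ {\rm GeV}^3$ at this order. With $\Gamma_\Psi=92.6$ keV [12], the branching ratio is $16.5\ {\rm GeV}^4\times\sum Q$. As a check, $R_1/\Lambda^2=3.7\times10^{-4}\ {\rm GeV}^{-2}$ gives $4.1\times10^{-5}$, in agreement with Ref. [3].

For the scalar exchange (3), the arguments of $Q$ in (7) and (8) coincide. All couplings, phases and masses then drop out of the ratio:

$$
\Gamma(J/\Psi\to D/\overline DX_u)=\rho\;\Gamma(\Xi_{cc}^{++};\,cc\to cu),\qquad \rho=\frac{|\psi_\Psi(0)|^2}{|\psi_{cc}(0)|^2}.\tag{9}
$$

## 3. Wave functions in the J/Ψ and the Ξ_cc⁺⁺

Let the $c\bar c$ and $cc$ pairs be the ground states of $-\nabla^2/m+V$ and $-\nabla^2/m+V_{cc}$. I assume that

$$
r^2V'(r)\ \text{is nondecreasing},\qquad V_{cc}'(r)\ge\tfrac12V'(r).\tag{10}
$$

The first condition holds for the Coulomb, Cornell and logarithmic potentials, and for attractive power laws $r^\nu$ with $\nu>-1$. Equality in the second is the usual color factor rule. Lattice QCD finds that the string tension between the two heavy quarks of a baryon is only mildly below the quark–antiquark value [13], so it exceeds one half of that value.

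Under these conditions

$$
\rho\le8.\tag{11}
$$

The proof is a scaling and comparison argument of the kind reviewed in Ref. [14]. Let $u(r)$ and $v(r)$ be the positive, normalized reduced radial functions of the $c\bar c$ and $cc$ pairs, so that $\rho=u'(0)^2/v'(0)^2$. The function $w(r)=u(r/2)/\sqrt2$ is normalized and has $w'(0)^2=u'(0)^2/8$. It is the ground state in the potential $W(r)=V(r/2)/4$.

By (10),

$$
W'(r)=\tfrac18V'(r/2)\le\tfrac12V'(r)\le V_{cc}'(r).
$$

The Schrödinger equations for $v$ and $w$ give

$$
(v'w-vw')'=m\,[\,V_{cc}-W-\Delta E\,]\,vw,\tag{12}
$$

where $\Delta E$ is the difference of the two eigenvalues. The bracket is nondecreasing in $r$. The Wronskian $v'w-vw'$ vanishes at zero and at infinity, so the bracket must be nonpositive up to some radius and nonnegative beyond it.

The Wronskian is therefore nowhere positive, and $v/w$ is nonincreasing. Since $v$ and $w$ have the same norm, $v/w\ge1$ at the origin. This proves (11). Equality holds for a pure Coulomb potential with $V_{cc}=V/2$.

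Confinement lowers the bound. Take $V=\sigma r-\kappa/r$. Because $v/w$ is nonincreasing,

$$
\langle r^{-2}\rangle_v\ge\langle r^{-2}\rangle_w=\tfrac14\langle r^{-2}\rangle_u .
$$

The S wave identity $u'(0)^2=m\langle V'\rangle_u$ [14] and its analogue for $v$ then give

$$
v'(0)^2\ge\frac m2\Big(\sigma+\frac\kappa4\langle r^{-2}\rangle_u\Big)=\frac{u'(0)^2+3m\sigma}{8}.\tag{13}
$$

The Cornell parameters $m=1.84$ GeV, $\sigma=0.183\ {\rm GeV}^2$ and $u'(0)^2=1.454\ {\rm GeV}^3$ [15] imply $\rho<4.8$. Published solutions for the Buchmüller–Tye potential [15, 16] correspond to $\rho\simeq3$.

## 4. Limits on flavor changing J/Ψ decays

LHCb has measured $\tau(\Xi_{cc}^{++})=0.256^{+0.024}_{-0.022}\pm0.014$ ps [17]. Adding the errors in quadrature gives $\tau>0.222$ ps at 90% C.L., so the total width is below $2.97\times10^{-12}$ GeV. A partial width cannot exceed the total width, and (9) becomes

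$$
Br(J/\Psi\to D/\overline DX_u)\le\frac{\rho}{\tau\,\Gamma_\Psi}<3.2\times10^{-8}\,\rho.\tag{14}
$$

**Running.** For heavy scalars, (3) holds at the scale of their masses and must be evolved to the charm scale. I use the one-loop current–current anomalous dimensions [18]. Penguin mixing is a few per cent of $C_2$ for masses up to 1 TeV and is neglected.

The operator $O_2$ is renormalized multiplicatively. Equation (14) thus holds for the interaction (1) whatever the scales at which it is generated. With (11), this gives the first line of (4).

The operator $O_4$ mixes with $O_5$. In terms of $s=\int_\mu^\Lambda(\alpha_s/4\pi)\,d\ln\mu'$,

$$
\frac{dC_4}{ds}=\frac{28}3C_4-\frac{16}3C_5,\qquad\frac{dC_5}{ds}=-\frac43C_4-\frac{32}3C_5.\tag{15}
$$

The ratio $x=C_5/C_4$ starts at zero and obeys $dx/ds=\frac43(4x^2-15x-1)$. It therefore stays between 0 and the fixed point $(15-\sqrt{241})/8$.

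If the baryon width is proportional to $Q(a,b)$, the $J/\Psi$ width is now proportional to $Q(a,kb)$, with

$$
k=\frac{1+3x}{1-x},\qquad0.754\le k\le1 .
$$

By (6), the form $1.23\,Q(a,b)-Q(a,kb)$ has positive diagonal entries. Its determinant is nonnegative when

$$
0.345\,(1.23-k^2)-(1.23-k)^2\ge0.
$$

The left side is concave in $k$ and positive at both endpoints. Running thus weakens (14) by at most a factor 1.23, which gives the second line of (4).

The limits for the three treatments of the wave functions are:

| Potential | $\rho$ | Interaction (1) | Scalars (3) |
|---|---|---|---|
| Any satisfying (10) | $\le8$ | $2.6\times10^{-7}$ | $3.2\times10^{-7}$ |
| Cornell | $<4.8$ | $1.6\times10^{-7}$ | $1.9\times10^{-7}$ |
| Buchmüller–Tye | $\simeq3$ | $1.0\times10^{-7}$ | $1.2\times10^{-7}$ |

The first row implies $|C_2|<1.2\times10^{-4}\ {\rm GeV}^{-2}$, or $|R_{1,2}|/\Lambda^2<3\times10^{-5}\ {\rm GeV}^{-2}$, at the charm scale when (1) is the only three-charm interaction.

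**Other operators.** The counterterms that can cancel the loop constraints are $(\bar uc)(\bar ll)$ and $(\bar uc)(\bar uc)$ operators. Neither contributes to $cc\to cu$ at tree level, so their coefficients do not enter (14). The same is true of the standard model weak decays and of $(\bar uc)(\bar qq)$ operators with light quarks $q$.

Operators with one charm field can reach this final state through gluon exchange, but the $D^+$ lifetime limits their size. For example, a dipole $d\,\bar u_R\sigma^{\mu\nu}T^ac_LG^a_{\mu\nu}$ gives $\Gamma(c\to ug)=|d|^2m^3/3\pi$, so $|d|\lesssim1.3\times10^{-6}\ {\rm GeV}^{-1}$. It mimics a contact coefficient of order $g_sd/m$, which is a few per cent of the limit on $C_2$. Decays of a single constituent add their usual contribution of order $10^{-8}$ to the $J/\Psi$ branching ratio and are not included in (4).

**Accuracy.** I have not calculated the corrections to (9) of order $\alpha_s$ and of relative order velocity squared. I have also neglected violations of quark–hadron duality and interference with the spectator $u$ quark. These effects can be sizable for charm.

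They would, however, have to increase the ratio of widths by a factor of 30, beyond the extreme value $\rho=8$, to allow $10^{-5}$. In addition, (14) assigns the entire baryon width to new physics, although the standard model already accounts for the measured lifetime [19].

## 5. Conclusion and comments

A branching ratio of $10^{-5}$ from the interaction (1) would make the $\Xi_{cc}^{++}$ decay in less than 6 fs, compared with the measured 256 fs. The limit (4) is more than a hundred times below the model independent estimate of Ref. [3] and excludes its whole TopColor range. It does not exclude the two Higgs doublet estimate there, $(0.1-1.4)\times10^{-7}$.

The limit is also more than 500 times below the inclusive experimental limit in Ref. [2]. Although it applies to the sum of all modes, it is below four of the five exclusive limits of Ref. [5], the exception being $D^-\pi^+$.

The lifetime does not constrain every operator. Since $\sqrt Q$ is a norm, (7) and (8) give, for arbitrary coefficients at the charm scale,

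$$
\sqrt{Br}\le\sqrt{2.6\times10^{-7}}+\Big[16.5\ {\rm GeV}^4\sum Q(4C_3-8C_1,\;4C_5)\Big]^{1/2}.\tag{16}
$$

The combinations $O_1$, $O_2+O_3$ and $O_4+O_5$ drop out of (7). They annihilate a color sextet pair, which the valence state of a baryon does not contain, as in the Körner–Pati–Woo theorem [20]. I obtain no limit on them.

These combinations can arise from spin one or colored mediators, and they must be large to matter. For instance, $O_1$ exceeds (4) only if $|C_1|\gtrsim(260\ {\rm GeV})^{-2}$. A signal well above (4) would point to such a mediator, or to a tuned cancellation in $C_4$ between scalars of very different masses.

The same reasoning applies to other states. For the $\Psi'$, the leading order limit is (4) multiplied by the ratio of leptonic branching ratios, about 0.13, though relativistic corrections are larger. A lifetime measurement for the newly observed $\Omega_{cc}^+$ [21] would test (14) with no $u$ quark spectator. With $c\to b$ and $u\to s$, relation (9) will limit $\Upsilon\to B/\overline BX_s$ once the lifetime of a doubly bottom baryon is known.
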